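\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\m}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ones}{\bs{1}}
\newcommand{\zeros}{\bs{0}}

\title{Strongly polynomial quasi-birth-death computations\\ using one root at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-birth-death processes, also known as probabilistic one-counter automata, are a standard model for queues and for probabilistic programs with a counter. Their analysis rests on the matrix $G$ of first-passage (or termination) probabilities, which is the minimal nonnegative solution of an $n\times n$ equation $X=A+BX+CX^2$. This matrix can be approximated in polynomial time, but the known bounds on the number of arithmetic operations grow with the bit length of the transition probabilities. We remove this dependence: $G$ can be computed with additive error $2^{-p}$ in a number of rational operations and comparisons which is polynomial in $n$ and $p$ only, and with intermediate results of polynomial size. No irreducibility, aperiodicity or drift condition is required. The algorithm is based on a well-conditioned approximate formula for $G$, each term of which involves a single root of the characteristic equation. The result carries over to fluid queues. We also show that, in this model of computation, the additive error cannot be replaced by a componentwise relative one.
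\end{abstract}

\section{Introduction}

A quasi-birth-death process (QBD)~\cite{BLM05} is a Markov chain on pairs $(\ell,i)$, where the \emph{level} $\ell$ is an integer and the \emph{phase} $i$ belongs to $\{1,2,\dots,n\}$. From a state $(\ell,i)$ with $\ell\geq 1$, the chain moves to $(\ell-1,j)$, $(\ell,j)$ or $(\ell+1,j)$ with probability $A_{ij}$, $B_{ij}$ or $C_{ij}$, respectively. In queueing theory the level is the number of customers. In program verification it is the value of a counter, and the model is called a probabilistic one-counter automaton~\cite{EWY10}.

The central object is the matrix $G$, whose entry $G_{ij}$ is the probability that the chain started in $(1,i)$ reaches level $0$, and does so for the first time in phase $j$. It is the minimal nonnegative solution of
\begin{equation}\label{eq:qme}
X=A+BX+CX^2,
\end{equation}
and its eigenvalues are roots of the determinant of the matrix polynomial
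\begin{equation}\label{eq:P}
P(z):=A+(B-I)z+Cz^2.
\end{equation}
The entries of $G$ are irrational in general, so the task is to approximate them.

Many algorithms are available. Logarithmic Reduction~\cite{LR93} and Cyclic Reduction~\cite{BM96,HMR01} double at each step the number of levels taken into account. Other methods compute an invariant subspace~\cite{AS97}, or the individual roots and null vectors of $P(z)$~\cite{MC95}. Their convergence rates, or the precision that they need, are governed by the gaps between the roots, which can be arbitrarily small.

The worst-case cost of the problem was studied by Etessami, Wojtczak and Yannakakis~\cite{EWY10}. Building on the analysis of Newton's method in~\cite{EKL10}, they proved that an error $2^{-p}$ can be reached with a number of exact arithmetic operations polynomial in $p$ and in the bit length of the input. Stewart, Etessami and Yannakakis~\cite{SEY15} then showed that the iterates can be rounded, which gives polynomial time on a Turing machine. Both results are \emph{weakly} polynomial: for fixed $n$ and $p$, the bound on the operation count tends to infinity when some transition probability tends to zero.

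A small example shows where this dependence comes from. Let
\[
A=\m{0&0\\0&1},\qquad B=\m{0&\eta\\0&0},\qquad C=\m{1-\eta&0\\0&0}.
\]
The chain climbs for about $1/\eta$ steps and then descends, so $G_{12}=1$ for every $\eta\in(0,1)$, whereas $G_{12}=0$ for $\eta=0$. Thus the data cannot be rounded to a fixed number of binary places. Moreover, the trajectories which stay below level $\ell$ contribute at most $\ell\eta$ to $G_{12}$, so Logarithmic Reduction takes about $\log_2(1/\eta)$ steps to produce the first correct bit. Rates of very different magnitudes are common in applications, for instance when rare failures modulate a fast queue.

It is natural to ask whether the problem has a \emph{strongly polynomial} algorithm, that is, one whose operation count does not depend on the numbers in the input. As far as we know, this question was open. We answer it as follows.

\begin{theorem}\label{thm:main}
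There is a deterministic algorithm which, given an integer $p\geq 1$ and nonnegative $A,B,C\in\mathbb{R}^{n\times n}$ with $(A+B+C)\ones\leq\ones$, returns a rational matrix $\widetilde{G}$ such that
\[
\abs{\widetilde{G}_{ij}-G_{ij}}\leq 2^{-p}\quad\text{for all $i,j$}.
\]
It performs $(n+p)^{O(1)}$ additions, subtractions, multiplications, divisions and comparisons. If the input is rational, all intermediate results have bit length polynomial in $p$ and in the bit length of the input.
\end{theorem}

Our approach is spectral. A bounded algebraic quantity which depends on \emph{one} root of $\det P(z)$ can be approximated by bisection, since every comparison is a problem of real algebra in a fixed number of variables. This argument does not apply directly to $G$, which depends on up to $n$ roots at once. We therefore attach to each root in the unit disk two bounded matrices, and prove that $G$ can be recovered from their first $O(p+n^2\log(2n))$ binary digits, wherever the roots are.

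Section~\ref{sec:prelim} collects the tools that we need. In Section~\ref{sec:derivation} we obtain the recovery formula, first for chains that are killed with positive probability at every step and then for all chains. Section~\ref{sec:cost} bounds the cost and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:extensions} deals with related models and with relative errors.

The material in Section~\ref{sec:prelim} is classical. The idea of estimating functions of a contraction through Blaschke products is also known; see~\cite{Nik06} and, for Markov chains, \cite{SRW15}. Recovering a matrix as a quotient of two moment matrices is familiar from contour integral eigensolvers~\cite{Bey12}. What we believe to be new is Theorem~\ref{thm:formula}, whose constants do not depend on the data, and the algorithm that follows from it.

\section{Assumptions and basic tools}\label{sec:prelim}

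\subsection{The matrix $G$ and the roots of $\det P(z)$}

Inequalities between real matrices or vectors are meant entrywise, and $\ones$ is the vector of all ones. For Hermitian matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite. We write $\norm{\cdot}_\infty$ and $\norm{\cdot}_2$ for the maximum norm and the Euclidean norm, and for the operator norms that they induce. Our standing assumptions are:
\begin{description}
\item[A1] $A,B,C\geq 0$;
\item[A2] $(A+B+C)\ones\leq\ones$.
\end{description}
If a row sum is less than $1$, the chain is killed with the remaining probability. In every case $G\geq 0$, $G\ones\leq\ones$, and $G$ solves~\eqref{eq:qme}, as one sees by conditioning on the first step. For most of the derivation we also use a third assumption, which is removed in Section~\ref{sec:limit}.
\begin{description}
\item[A3] $\norm{A+B+C}_\infty<1$.
\end{description}
The following is the standard canonical factorization~\cite{BLM05}. We include its short proof.

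\begin{lemma}\label{lem:factor}
Under A1--A3, we have $\norm{G}_\infty<1$ and
\begin{equation}\label{eq:factor}
P(z)=L(z)(zI-G),\qquad L(z):=Cz+CG+B-I,
\end{equation}
where $L(z)$ is nonsingular for $\abs{z}\leq 1$. In particular,
\[
\Lambda:=\{\lambda\in\mathbb{C} : \abs{\lambda}<1,\ \det P(\lambda)=0\}
\]
is the set of eigenvalues of $G$, and $1\leq\abs{\Lambda}\leq n$.
\end{lemma}
\begin{proof}
From~\eqref{eq:qme} and $G\ones\leq\ones$ we get $G\ones\leq(A+B+C)\ones$, so $\norm{G}_\infty<1$. Expanding the product and using~\eqref{eq:qme} gives~\eqref{eq:factor}.

Suppose that $L(z)\bs{v}=\zeros$ with $\abs{z}\leq1$. Set $\bs{u}_0=\zeros$ and $\bs{u}_{\ell+1}=G\bs{u}_\ell+z^\ell\bs{v}$ for $\ell\geq 0$. Since $\norm{G}_\infty<1$, the number $s=\sup_\ell\norm{\bs{u}_\ell}_\infty$ is finite. Moreover,
\begin{multline*}
A\bs{u}_\ell+(B-I)\bs{u}_{\ell+1}+C\bs{u}_{\ell+2}\\
=(CG+B-I)(\bs{u}_{\ell+1}-G\bs{u}_\ell)+C(\bs{u}_{\ell+2}-G\bs{u}_{\ell+1})=z^\ell L(z)\bs{v}=\zeros.
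\end{multline*}
Hence $s\leq\norm{A+B+C}_\infty s$. It follows that $s=0$ and $\bs{v}=\bs{u}_1=\zeros$.
\end{proof}

\subsection{Blaschke factors and powers of a matrix}

For $\abs{\mu}<1$, let
\[
b_\mu(z):=\frac{z-\mu}{1-\bar{\mu}z}.
\]
This function maps the closed unit disk bijectively onto itself and preserves the unit circle. Its inverse is $b_{-\mu}$. The \emph{pseudo-hyperbolic distance} $d(\lambda,\mu):=\abs{b_\mu(\lambda)}$ is a metric on the open unit disk~\cite[Chapter~I]{Gar81}.

\begin{lemma}\label{lem:blaschke}
If $\norm{G}_\infty\leq1$ and $\abs{\mu}<1$, then $\norm{b_\mu(G)}_\infty\leq3$.
\end{lemma}
\begin{proof}
We have $b_\mu(G)=-\mu I+(1-\abs{\mu}^2)\sum_{k\geq0}\bar{\mu}^kG^{k+1}$. The norm of the right-hand side is at most $\abs{\mu}+(1-\abs{\mu}^2)/(1-\abs{\mu})=1+2\abs{\mu}$.
\end{proof}

We also need a quantitative form of the Cayley--Hamilton theorem. Note that it makes no assumption on the norm of $M$.

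\begin{lemma}\label{lem:ch}
Let $M$ be a linear operator on a complex space of dimension at most $n$, with spectral radius at most $r$, where $r>0$. For each $k\geq0$ there are scalars $c_0,\dots,c_{n-1}$ such that
\[
M^k=\sum_{j=0}^{n-1}c_jM^j,\qquad \sum_{j=0}^{n-1}\abs{c_j}r^j\leq(3r)^k.
\]
\end{lemma}
\begin{proof}
Replacing $M$ with $M/r$, we may assume that $r=1$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $M$, with multiplicity. Let $c(w)=\sum_jc_jw^j$ be the remainder of $w^k$ modulo the characteristic polynomial, so that $M^k=c(M)$. By Newton's interpolation formula,
\[
c(w)=\sum_{j=0}^{\min(k,m-1)}h_{k-j}(\mu_1,\dots,\mu_{j+1})\prod_{i=1}^j(w-\mu_i),
\]
where $h_{k-j}$ is the sum of all the $\binom{k}{j}$ monomials of degree $k-j$ in its $j+1$ arguments. The moduli of the coefficients of $\prod_{i=1}^j(w-\mu_i)$ add up to at most $2^j$. Therefore $\sum_j\abs{c_j}\leq\sum_j\binom{k}{j}2^j\leq 3^k$.
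\end{proof}

\subsection{Strongly polynomial algorithms and real algebra}

We count the operations $+,-,\times,/$ and comparisons. Rational inputs are given by their integer numerators and denominators. Following~\cite{GLS88}, and~\cite{LSW00} for approximation problems, we call an algorithm with output accuracy $2^{-p}$ \emph{strongly polynomial} if
\begin{itemize}
\item its operation count is polynomial in $p$ and in the number of input entries;
\item on rational inputs, its intermediate results have bit length polynomial in $p$ and in the bit length of the input.
\end{itemize}
We use the following result as a black box.

\begin{theorem}[{\cite[Theorem~1.1]{Ren92}, \cite[Chapter~14]{BPR06}}]\label{thm:decision}
Fix the number of variables. Consider a prenex first-order sentence over $\mathbb{R}$, whose quantifier-free part is a Boolean formula of size at most $s$ in the signs of polynomials of degree at most $g$. Its truth can be decided with $(sg)^{O(1)}$ arithmetic operations and comparisons, starting from the coefficients of the polynomials. If these are integers of bit length at most $\tau$, the intermediate results have bit length $(\tau sg)^{O(1)}$.
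\end{theorem}

We also recall that, by the Tarski--Seidenberg theorem, a subset of $\mathbb{R}$ defined by a first-order formula is a finite union of points and intervals~\cite{BPR06}.

\section{Derivation of the algorithm}\label{sec:derivation}

We fix the integers
\begin{equation}\label{eq:KN}
K:=(54n)^{3n^2},\qquad N:=2\left(p+8n^2\lceil\log_2(54n)\rceil\right).
\end{equation}
Assumption A3 is in force in Sections~\ref{sec:local}--\ref{sec:formula}.

\subsection{Two matrices attached to a point of the disk}\label{sec:local}

Let $\abs{\lambda}<1$. We move $\lambda$ to the origin with the change of variable
\[
z=b_{-\lambda}(w/6)=\frac{\alpha(w)}{\beta(w)},\qquad \alpha(w):=\lambda+\frac{w}{6},\qquad\beta(w):=1+\frac{\bar{\lambda}w}{6},
\]
under which $\abs{w}\leq6$ corresponds to $\abs{z}\leq1$. The transformed matrix polynomial is
\begin{equation}\label{eq:Q}
Q(w)=Q_0+Q_1w+Q_2w^2:=\beta^2A+\alpha\beta(B-I)+\alpha^2C=\beta^2P(\alpha/\beta).
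\end{equation}
Consider the block Toeplitz matrix
\[
T_\lambda:=\m{Q_0&Q_1&Q_2\\&\ddots&\ddots&\ddots\\&&Q_0&Q_1&Q_2}\in\mathbb{C}^{n(N-1)\times n(N+1)}.
\]
Its kernel consists of the block vectors $\bs{x}=(\bs{x}_0,\dots,\bs{x}_N)$ such that
\begin{equation}\label{eq:rec}
Q_0\bs{x}_k+Q_1\bs{x}_{k+1}+Q_2\bs{x}_{k+2}=\zeros,\qquad k=0,\dots,N-2.
\end{equation}

The matrix $T_\lambda$ has full row rank. Indeed, a left null vector $(\bs{c}_0,\dots,\bs{c}_{N-2})$ satisfies $(\sum_k\bs{c}_kw^k)Q(w)=\zeros$ identically, and $Q(w)$ is nonsingular for $\abs{w}=6$ by Lemma~\ref{lem:factor}. Hence the orthogonal projector onto $\ker T_\lambda$ is
\begin{equation}\label{eq:Pi}
\Pi_\lambda=I-T_\lambda^*(T_\lambda T_\lambda^*)^{-1}T_\lambda.
\end{equation}
We define
\[
U_\lambda:=\m{I&\tfrac{\bar{\lambda}}{6}I&0&\cdots&0}\Pi_\lambda,\qquad
V_\lambda:=\m{\lambda I&\tfrac16I&0&\cdots&0}\Pi_\lambda,
\]
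and finally the two $n\times n$ matrices
\begin{equation}\label{eq:HJ}
H_\lambda:=U_\lambda U_\lambda^*,\qquad J_\lambda:=V_\lambda U_\lambda^*.
\end{equation}
Their entries are rational functions of the data, of $\Re\lambda$ and of $\Im\lambda$. Since $\norm{U_\lambda}_2^2$ and $\norm{V_\lambda}_2^2$ are at most $37/36$, these entries have modulus less than $2$.

The factorization~\eqref{eq:factor} becomes
\[
Q(w)=(L_0+L_1w)(F_0+F_1w),
\]
where
\[
L_0+L_1w=\beta L(\alpha/\beta),\qquad F_0=\lambda I-G,\qquad F_1=\tfrac16(I-\bar{\lambda}G).
\]
Thus, if we set
\begin{equation}\label{eq:defect}
\bs{e}_k:=F_0\bs{x}_k+F_1\bs{x}_{k+1},\qquad k=0,\dots,N-1,
\end{equation}
the recurrence~\eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:rec2}
L_0\bs{e}_k+L_1\bs{e}_{k+1}=\zeros,\qquad k=0,\dots,N-2.
\end{equation}
The next lemma shows that every point of the disk gives an approximate linear equation for $G$.

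\begin{lemma}\label{lem:residual}
For each $\lambda$ with $\abs{\lambda}<1$, we have $\norm{J_\lambda-GH_\lambda}_2\leq2\cdot12^n\,2^{-N}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor}, $L_0+L_1w$ is nonsingular for $\abs{w}\leq6$. Hence $L_0$ is invertible, and $M:=-L_0^{-1}L_1$ has spectral radius at most $1/6$.

Let $\bs{x}\in\ker T_\lambda$. By~\eqref{eq:rec2}, $\bs{e}_k=M\bs{e}_{k+1}$. Since $N\geq n$, Lemma~\ref{lem:ch} with $r=1/6$ and $k=N-1$ gives
\[
\bs{e}_0=M^{N-1}\bs{e}_{N-1}=\sum_{j=0}^{n-1}c_jM^j\bs{e}_{N-1}=\sum_{j=0}^{n-1}c_j\bs{e}_{N-1-j},
\]
with $\sum_j\abs{c_j}\leq6^{n-1}2^{1-N}$. From $\norm{G}_\infty\leq1$ and~\eqref{eq:defect} we get $\norm{\bs{e}_k}_\infty\leq3\norm{\bs{x}}_2$ for each $k$. Therefore
\[
\norm{\bs{e}_0}_2\leq\sqrt{n}\,6^n2^{-N}\norm{\bs{x}}_2\leq12^n2^{-N}\norm{\bs{x}}_2.
\]
On the other hand,
\[
\bs{e}_0=\left(\lambda\bs{x}_0+\tfrac16\bs{x}_1\right)-G\left(\bs{x}_0+\tfrac{\bar{\lambda}}{6}\bs{x}_1\right)=(V_\lambda-GU_\lambda)\bs{x}.
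\]
Both $U_\lambda$ and $V_\lambda$ vanish on $(\ker T_\lambda)^\perp$, so $\norm{V_\lambda-GU_\lambda}_2\leq12^n2^{-N}$. Multiplying on the right by $U_\lambda^*$ gives the claim.
\end{proof}

\subsection{Splitting the spectrum into clusters}

We now show that the equations associated with the roots $\lambda\in\Lambda$ determine $G$ in a stable way. The Euclidean distances between the roots are of no use here, since all of them may be tiny. The pseudo-hyperbolic distance is the appropriate one, because of Lemma~\ref{lem:blaschke}.

Join two points of $\Lambda$ by an edge when their distance $d$ is at most $1/(18n)$, and call \emph{clusters} the connected components of this graph. Then
\begin{equation}\label{eq:clusters}
\begin{aligned}
d(\lambda,\mu)&\leq1/18&&\text{if $\lambda,\mu$ are in the same cluster},\\
d(\lambda,\mu)&>1/(18n)&&\text{otherwise}.
\end{aligned}
\end{equation}
For a cluster $\mathcal{C}$, let $E_{\mathcal{C}}$ be the spectral projector of $G$ associated with the eigenvalues in $\mathcal{C}$. These projectors add up to $I$.

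\begin{lemma}\label{lem:cluster}
Let $\mathcal{C}$ be a cluster and $\lambda\in\mathcal{C}$. Then $\norm{b_\lambda(G)^kE_{\mathcal{C}}}_\infty\leq K6^{-k}$ for each $k\geq0$.
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $G$, with multiplicity, and let $\mathcal{I}=\{i:\mu_i\in\mathcal{C}\}$. Define
\[
f_i(z):=\prod_{j\notin\mathcal{I}}\frac{b_{\mu_j}(z)}{b_{\mu_j}(\mu_i)}\quad(i\in\mathcal{I}),\qquad f(z):=\prod_{i\in\mathcal{I}}\bigl(1-f_i(z)\bigr).
\]
These functions are analytic on the closed unit disk. Each $f_i$ is divisible by $\prod_{j\notin\mathcal{I}}(z-\mu_j)$, so $f_i(G)$ vanishes on $\ker E_{\mathcal{C}}$, and $f(G)$ is the identity there. Since $f_i(\mu_i)=1$, the function $f$ is divisible by $\prod_{i\in\mathcal{I}}(z-\mu_i)$, so $f(G)$ vanishes on the range of $E_{\mathcal{C}}$. Hence $E_{\mathcal{C}}=I-f(G)$. By Lemma~\ref{lem:blaschke} and~\eqref{eq:clusters}, $\norm{f_i(G)}_\infty\leq(54n)^n$, and so
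\[
\norm{E_{\mathcal{C}}}_\infty\leq1+\bigl(1+(54n)^n\bigr)^n\leq2^{n+1}(54n)^{n^2}\leq(54n)^{2n^2}.
\]

Let $W=b_\lambda(G)$. Its restriction to the range of $E_{\mathcal{C}}$ has spectral radius at most $1/18$, by~\eqref{eq:clusters}. Lemma~\ref{lem:ch} gives $W^kE_{\mathcal{C}}=\sum_{j<n}c_jW^jE_{\mathcal{C}}$, with $\sum_j\abs{c_j}18^{-j}\leq6^{-k}$. Since $\norm{W}_\infty\leq3$,
\[
\norm{W^kE_{\mathcal{C}}}_\infty\leq\sum_{j<n}\abs{c_j}3^j\norm{E_{\mathcal{C}}}_\infty\leq54^n6^{-k}(54n)^{2n^2}\leq K6^{-k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\kappa:=4n^2K^2(N+1)$. Then $\sum_{\lambda\in\Lambda}H_\lambda\succeq\kappa^{-1}I$.
\end{lemma}
\begin{proof}
Let $\bs{v}\in\mathbb{C}^n$ with $\norm{\bs{v}}_2=1$. For each cluster $\mathcal{C}$, choose a point $\lambda=\lambda_{\mathcal{C}}\in\mathcal{C}$ and set $W=b_\lambda(G)$. Define $\bs{x}^{\mathcal{C}}=(\bs{x}_0,\dots,\bs{x}_N)$ by
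\[
\bs{x}_k:=6^k\sum_{j\geq0}(-\bar{\lambda})^jW^{k+j}E_{\mathcal{C}}\bs{v}.
\]
By Lemma~\ref{lem:cluster}, the series converges and $\norm{\bs{x}_k}_\infty\leq2K$. Hence
\[
\norm{\bs{x}^{\mathcal{C}}}_2^2\leq4nK^2(N+1)=\kappa/n.
\]
We have $\bs{x}_{k+1}=6W\bs{x}_k$ and $(I-\bar{\lambda}G)W=G-\lambda I$, so all the vectors~\eqref{eq:defect} are zero. By~\eqref{eq:rec2}, $\bs{x}^{\mathcal{C}}\in\ker T_\lambda$. It follows that
\[
U_\lambda\bs{x}^{\mathcal{C}}=\bs{x}_0+\tfrac{\bar{\lambda}}{6}\bs{x}_1=(I+\bar{\lambda}W)\bs{x}_0=E_{\mathcal{C}}\bs{v}.
\]
There are at most $n$ clusters, so the Cauchy--Schwarz inequality yields
\[
1=\Bigl|\sum_{\mathcal{C}}\bs{v}^*U_{\lambda_{\mathcal{C}}}\bs{x}^{\mathcal{C}}\Bigr|^2
\leq\Bigl(\sum_{\mathcal{C}}\norm{U_{\lambda_{\mathcal{C}}}^*\bs{v}}_2^2\Bigr)\Bigl(\sum_{\mathcal{C}}\norm{\bs{x}^{\mathcal{C}}}_2^2\Bigr)
\leq\kappa\sum_{\lambda\in\Lambda}\bs{v}^*H_\lambda\bs{v}.\qedhere
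\]
\end{proof}

The clusters appear only in this argument. The algorithm does not compute them, and it does not need the multiplicities of the roots or the Jordan structure of $G$.

\subsection{A formula for $G$ in the case $\norm{A+B+C}_\infty<1$}\label{sec:formula}

The real and imaginary parts of the entries of $H_\lambda$ and $J_\lambda$ form a list of $4n^2$ numbers in $(-2,2)$. For each number $h$ in this list, write the integer $\lfloor2^N(h+2)\rfloor$ with $N+2$ binary digits, starting from the most significant one. We call the concatenation of these strings, in a fixed order, the \emph{code} of $\lambda$. Its length is
\[
q:=4n^2(N+2).
\]
Conversely, a string $\sigma\in\{0,1\}^q$ defines two complex matrices $H[\sigma]$ and $J[\sigma]$, obtained by reading each block of $N+2$ digits as an integer $k$ and replacing it with $2^{-N}k-2$. If $\sigma$ is the code of $\lambda$, then
\begin{equation}\label{eq:rounding}
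\norm{H[\sigma]-H_\lambda}_2\leq\delta,\qquad\norm{J[\sigma]-J_\lambda}_2\leq\delta,\qquad\text{where }\delta:=2n\,2^{-N}.
\end{equation}
Distinct roots may have the same code. This does no harm, as the next result shows.

\begin{theorem}\label{thm:formula}
Assume A1--A3. Let $\Sigma$ be the set of the codes of the points of $\Lambda$, and let
\begin{equation}\label{eq:sums}
\widetilde{H}:=\sum_{\sigma\in\Sigma}H[\sigma],\qquad\widetilde{J}:=\sum_{\sigma\in\Sigma}J[\sigma].
\end{equation}
Then $\widetilde{H}$ is nonsingular, and $\norm{\widetilde{J}\widetilde{H}^{-1}-G}_2\leq2^{-p}$.
\end{theorem}
\begin{proof}
We have $24n^412^n\leq(54n)^{2n^2}$ and $N+1\leq2^{N/2}$. Hence, by~\eqref{eq:KN},
\begin{equation}\label{eq:budget}
6n^212^n\kappa\,2^{-N}=24n^412^nK^2(N+1)2^{-N}\leq(54n)^{8n^2}2^{-N/2}\leq2^{-p}.
\end{equation}

For $\lambda\in\Lambda$, let $\sigma_\lambda$ be its code, and let $\omega_\lambda$ be the reciprocal of the number of points of $\Lambda$ with that code. Then $\omega_\lambda\geq1/n$, $\sum_\lambda\omega_\lambda=\abs{\Sigma}\leq n$, and
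\[
\widetilde{H}=\sum_{\lambda\in\Lambda}\omega_\lambda H[\sigma_\lambda],\qquad\widetilde{J}=\sum_{\lambda\in\Lambda}\omega_\lambda J[\sigma_\lambda].
\]
The matrices $H_\lambda$ are positive semidefinite, so $\sum_\lambda\omega_\lambda H_\lambda\succeq(n\kappa)^{-1}I$ by Lemma~\ref{lem:lower}. By~\eqref{eq:rounding}, this matrix differs from $\widetilde{H}$ by at most $n\delta=2n^22^{-N}$ in norm, and~\eqref{eq:budget} implies that $n\delta\leq(2n\kappa)^{-1}$. Thus $\widetilde{H}$ is nonsingular, and $\norm{\widetilde{H}^{-1}}_2\leq2n\kappa$.

Next, Lemma~\ref{lem:residual}, \eqref{eq:rounding} and $\norm{G}_2\leq\sqrt{n}$ give
\[
\norm{\widetilde{J}-G\widetilde{H}}_2\leq n\left(2\cdot12^n2^{-N}+(1+\sqrt{n})\delta\right)\leq3n\,12^n2^{-N},
\]
where we have used $4n^2\leq12^n$. Since $\widetilde{J}\widetilde{H}^{-1}-G=(\widetilde{J}-G\widetilde{H})\widetilde{H}^{-1}$, the error is bounded by the left-hand side of~\eqref{eq:budget}.
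\end{proof}

\subsection{Removing Assumption A3}\label{sec:limit}

From now on we assume only A1 and A2. There may then be roots on the unit circle, and $\det P(z)$ may even vanish identically. We handle all these cases together by introducing a discount factor.

For $0<t<1$, the triple $(tA,tB,tC)$ satisfies A1--A3. Let $P_t$, $G_t$, $\Lambda_t$ and $\Sigma_t$ be the objects associated with it. If $\tau$ is the first-passage time to level $0$ in the original chain started in $(1,i)$, then
\[
(G_t)_{ij}=\mathbb{E}\left[t^\tau;\ \tau<\infty\text{ and the phase at time $\tau$ is $j$}\right].
\]
By monotone convergence, $G_t\to G$ as $t\to1$. The speed of this convergence depends on the data, so we do not choose a value of $t$. Instead, we work directly with the limit of the finite sets $\Sigma_t$.

For a binary string $\sigma$ of length at most $q$, let
\[
Z(\sigma):=\{t\in(0,1) : \text{$\sigma$ is a prefix of an element of $\Sigma_t$}\}.
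\]
We say that $\sigma$ is \emph{persistent} if $Z(\sigma)$ contains points arbitrarily close to $1$.

This condition can be written in terms of polynomials. Let $\lambda=a+\mathrm{i}b$, and build $T_\lambda$, $H_\lambda$, $J_\lambda$ from $(tA,tB,tC)$. Then
\[
D(t,a,b):=\det(T_\lambda T_\lambda^*)
\]
is a real polynomial, which is positive when $0<t<1$ and $a^2+b^2<1$. By~\eqref{eq:Pi},
\begin{equation}\label{eq:adj}
D\,\Pi_\lambda=D\,I-T_\lambda^*\adj(T_\lambda T_\lambda^*)T_\lambda.
\end{equation}
Since $\Pi_\lambda\Pi_\lambda^*=\Pi_\lambda$, the matrices~\eqref{eq:HJ} are linear in $\Pi_\lambda$. Hence the $4n^2$ numbers which define the code have the form $S_j/D$, for real polynomials $S_j(t,a,b)$. The code begins with $\sigma$ exactly when each $S_j/D$ lies in an interval $[l_j,r_j)\subseteq[-2,2)$ determined by $\sigma$, whose endpoints are multiples of $2^{-N}$. So $t\in Z(\sigma)$ if and only if there are $a,b\in\mathbb{R}$ such that
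\begin{equation}\label{eq:Phi}
\begin{gathered}
0<t<1,\qquad a^2+b^2<1,\qquad\Re\det P_t(a+\mathrm{i}b)=\Im\det P_t(a+\mathrm{i}b)=0,\\
l_jD\leq S_j<r_jD\quad\text{for }j=1,\dots,4n^2.
\end{gathered}
\end{equation}
If $\Phi_\sigma(t,a,b)$ denotes the conjunction of these conditions, then $\sigma$ is persistent if and only if
\begin{equation}\label{eq:sentence}
\forall u\ \exists t\,\exists a\,\exists b:\quad u\geq1\ \text{ or }\ \bigl(t>u\text{ and }\Phi_\sigma(t,a,b)\bigr).
\end{equation}

\begin{lemma}\label{lem:persistent}
There is $t_0<1$ such that, for every $t\in(t_0,1)$, the persistent strings are exactly the prefixes of the elements of $\Sigma_t$. In particular, prefixes of persistent strings are persistent, and there are at most $n$ persistent strings of each length.
\end{lemma}
\begin{proof}
By~\eqref{eq:Phi}, each $Z(\sigma)$ is a finite union of points and intervals. Hence there is an interval $(t_\sigma,1)\subseteq(0,1)$ which is contained in $Z(\sigma)$ if $\sigma$ is persistent, and is disjoint from it otherwise. There are finitely many strings, so we can take $t_0=\max_\sigma t_\sigma$. The last claim follows from $\abs{\Sigma_t}\leq\abs{\Lambda_t}\leq n$.
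\end{proof}

\begin{corollary}\label{cor:general}
Assume A1 and A2. Let $\Sigma$ be the set of the persistent strings of length $q$, and define $\widetilde{H},\widetilde{J}$ by~\eqref{eq:sums}. Then $\widetilde{H}$ is nonsingular, and $\norm{\widetilde{J}\widetilde{H}^{-1}-G}_2\leq2^{-p}$.
\end{corollary}
\begin{proof}
For $t\in(t_0,1)$ we have $\Sigma=\Sigma_t$. By Theorem~\ref{thm:formula}, $\widetilde{H}$ is nonsingular and $\norm{\widetilde{J}\widetilde{H}^{-1}-G_t}_2\leq2^{-p}$. Now let $t\to1$.
\end{proof}

\subsection{The algorithm}

By Lemma~\ref{lem:persistent}, the persistent strings can be found one digit at a time, keeping at most $n$ candidates. This gives Algorithm~\ref{algo:main}.

\begin{algorithm}[ht]
\KwIn{$A,B,C\in\mathbb{R}^{n\times n}$ satisfying A1 and A2, and an integer $p\geq1$.}
\KwOut{a rational matrix $\widetilde{G}$ with $\abs{\widetilde{G}_{ij}-G_{ij}}\leq2^{-p}$ for all $i,j$.}
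define $N$ by~\eqref{eq:KN}, and set $q=4n^2(N+2)$\;
compute the coefficients of $D$, $S_1,\dots,S_{4n^2}$ and $\det P_t(a+\mathrm{i}b)$, as polynomials in $t,a,b$\;
let $\Sigma$ contain only the empty string\;
\For{$k=1,2,\dots,q$}{
replace each $\sigma\in\Sigma$ with the two strings $\sigma0$ and $\sigma1$\;
remove from $\Sigma$ the strings for which~\eqref{eq:sentence} is false, using Theorem~\ref{thm:decision}\;
}
form $\widetilde{H}$ and $\widetilde{J}$ as in~\eqref{eq:sums}, and return the entrywise real part of $\widetilde{J}\widetilde{H}^{-1}$\;
\caption{Approximating $G$ in strongly polynomial time.}\label{algo:main}
\end{algorithm}

\section{Computational cost}\label{sec:cost}

If the input is rational, let $\Delta$ be the product of its denominators. We replace $P_t$ with $36\Delta P_t$ in~\eqref{eq:Q} and~\eqref{eq:Phi}. This changes neither $\Lambda_t$ nor $\ker T_\lambda$, and hence it does not change the codes. After this scaling, the entries of $T_\lambda$ and $P_t(\lambda)$ are polynomials in $t,a,b$ whose coefficients are Gaussian integers of polynomial bit length.

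\subsection{Cost of forming the polynomials}

\begin{lemma}\label{lem:polys}
The polynomials $D$, $S_j$ and $\det P_t(a+\mathrm{i}b)$ have degree at most $6nN$. Their coefficients can be computed with $(nN)^{O(1)}$ operations. On rational inputs, all the numbers in this computation have bit length polynomial in $N$ and in the bit length of the input.
\end{lemma}
\begin{proof}
By~\eqref{eq:Q}, the entries of $T_\lambda$ have degree at most $3$ in $t,a,b$, and the same is true of the entries of $P_t(\lambda)$. The matrix $T_\lambda T_\lambda^*$ has order $n(N-1)$. Hence $D$ and the entries of~\eqref{eq:adj} have degree at most $6n(N-1)$. Passing to $H_\lambda$ and $J_\lambda$ raises the degree by at most $2$.

We compute the determinants and the cofactors with Berkowitz's algorithm~\cite{Ber84}. On a matrix of order $m$, it performs $m^{O(1)}$ ring operations and no divisions. Its intermediate results are integer polynomials in the matrix entries, of degree $O(m)$, with coefficients whose moduli add up to at most $2^{m^{O(1)}}$. Here $m\leq nN$, so these results are polynomials of degree $O(nN)$ in the three variables $t,a,b$. They have $O((nN)^3)$ coefficients, and each ring operation costs $(nN)^{O(1)}$ real operations. The same bounds give the claim on bit lengths.
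\end{proof}

\subsection{Cost of the search}

\begin{lemma}\label{lem:search}
The loop in Algorithm~\ref{algo:main} finds the persistent strings of length $q$ with $(nN)^{O(1)}$ operations. On rational inputs, its intermediate results have bit length polynomial in $N$ and in the bit length of the input.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:persistent} and induction on $k$, after the $k$th iteration $\Sigma$ is the set of the persistent strings of length $k$, and it has at most $n$ elements. Hence at most $2nq$ sentences are tested. Each of them has four variables and $O(n^2)$ sign conditions on polynomials of degree at most $6nN$. On rational inputs, multiplying the inequalities in the second line of~\eqref{eq:Phi} by $2^N$ makes all the coefficients integers, of polynomial bit length by Lemma~\ref{lem:polys}. Theorem~\ref{thm:decision} gives both claims.
\end{proof}

\subsection{Total cost}

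\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of Algorithm~\ref{algo:main} has the required accuracy by Lemma~\ref{lem:search} and Corollary~\ref{cor:general}, because $G$ is real and the Euclidean norm of a matrix bounds each of its entries.

We have $N=O(p+n^2\log(2n))$, so Lemmas~\ref{lem:polys} and~\ref{lem:search} cover all the steps except the last one. There, $2^N\widetilde{H}$ and $2^N\widetilde{J}$ have Gaussian integer entries of bit length $O(N)$. The product $\widetilde{J}\widetilde{H}^{-1}$ can be computed exactly from Cramer's rule and Berkowitz's algorithm, with $n^{O(1)}$ operations on numbers of bit length $(nN)^{O(1)}$.
\end{proof}

\section{Extensions and limitations}\label{sec:extensions}

\subsection{Related models}

Theorem~\ref{thm:main} allows arbitrarily small probabilities and needs no irreducibility. For this reason, the usual reductions to QBDs can be applied without introducing any dependence on the data.

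\begin{corollary}\label{cor:models}
The following quantities can be approximated with entrywise error $2^{-p}$ in strongly polynomial time. The number $\theta\in[0,1)$ is part of the input.
\begin{enumerate}
\item The matrix $(1-\theta)G(I-\theta G)^{-1}$, which contains the first-passage probabilities from a geometrically distributed initial level.
\item The matrix $G$ of an M/G/1-type chain with level increments in $\{-1,0,\dots,m\}$, given by its $m+2$ blocks.
\item The matrix $\Psi$ of first-return probabilities of a Markov-modulated fluid queue with nonzero rates.
\item The stationary generating functions $\mathbb{E}[\theta^{\ell}\mid\text{phase }j]$ of the queue in which a downward step at level $0$ leaves the level unchanged. Here we assume that $A+B+C$ is stochastic and irreducible, with stationary vector $\bs{\pi}$, and that $\bs{\pi}C\ones<\bs{\pi}A\ones$.
\end{enumerate}
\end{corollary}
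\begin{proof}
For item 1, apply Theorem~\ref{thm:main} to the triple
\[
\m{0&0\\0&A},\qquad\m{0&(1-\theta)I\\0&B},\qquad\m{\theta I&0\\0&C}.
\]
Started in the first group of phases, this chain climbs $k$ levels with probability $(1-\theta)\theta^k$, and then it follows the original dynamics. So the upper right block of its first-passage matrix is $\sum_{k\geq0}(1-\theta)\theta^kG^{k+1}$.

For item 2, we may assume that $m\geq 1$. Grouping the levels $(k-1)m+1,\dots,km$ into a single level $k$ gives a QBD with $nm$ phases, whose first-passage matrix contains the required one as a block.

For item 3, we use Ramaswami's construction~\cite{Ram99}. With $O(n^2)$ rational operations and comparisons (a row scaling and a uniformization), it produces a QBD with the same phases whose matrix $G$ has $\Psi$ as a submatrix.

For item 4, compute $\bs{\pi}$ exactly by Cramer's rule and set $Y=\diag(\bs{\pi})$. Let $\widehat{G}$ be the first-passage matrix of the triple $(Y^{-1}C^\top Y,\,Y^{-1}B^\top Y,\,Y^{-1}A^\top Y)$, which describes the time-reversed chain with the signs of the increments changed. By Loynes's formula~\cite{Loy62}, the stationary level is the supremum of the backward partial sums of the increments. Hence $\mathbb{P}[\ell\geq k\mid\text{phase }j]=(\widehat{G}^k\ones)_j$. Since $1-\theta^\ell=(1-\theta)\sum_{k=1}^{\ell}\theta^{k-1}$, the required vector is
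\[
\ones-(1-\theta)\widehat{G}(I-\theta\widehat{G})^{-1}\ones.
\]
Now apply item 1, with $p+\lceil\log_2n\rceil$ in place of $p$.
\end{proof}

\subsection{Relative errors}

One may wish to have a guaranteed number of significant digits in each entry of $G$. With rational operations, this cannot be achieved at a cost independent of the data.

\begin{theorem}\label{thm:relative}
No algorithm with a bounded number of operations $+,-,\times,/$ and comparisons returns a matrix $\widetilde{G}$ with $\abs{\widetilde{G}_{12}-G_{12}}\leq\frac12G_{12}$ for every rational QBD with two phases.
\end{theorem}
\begin{proof}
For an integer $m\geq2$, let $\eta=1/m$ and
\[
A=\m{\frac{1-\eta}{2}&0\\0&1},\qquad B=\m{0&\eta\\0&0},\qquad C=\m{\frac{1-\eta}{2}&0\\0&0}.
\]
This chain reaches level $0$ almost surely, and $G_{11}$ is the smaller root of $g=\frac{1-\eta}{2}(1+g^2)$. Hence
\[
G_{12}=1-G_{11}=\frac{\sqrt{2\eta-\eta^2}-\eta}{1-\eta}\sim\sqrt{2}\,m^{-1/2}\qquad(m\to\infty).
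\]
The input numerators and denominators can be taken to be polynomials in $m$, and the sign of a rational function of $m$ is eventually constant. By induction on the number of steps, an algorithm of bounded length follows the same branch for all large $m$, so its output is a fixed rational function of $m$. Such a function is either zero or asymptotic to $cm^k$, with $c\neq 0$ and $k\in\mathbb{Z}$. In both cases its ratio to $G_{12}$ eventually leaves $[1/2,3/2]$.
\end{proof}

\begin{remark}
Replacing the counter with a stack gives tree-like QBDs, which are equivalent to recursive Markov chains~\cite{EWY10}. For these models, any nontrivial approximation of the termination probabilities is at least as hard as PosSLP, the problem of deciding whether an integer arithmetic circuit has a positive value~\cite{EY09}. An extension of Theorem~\ref{thm:main} to them would therefore put PosSLP in polynomial time.
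\end{remark}

\section{Conclusions}

The first-passage matrix of an arbitrary QBD can be approximated in strongly polynomial time, and the same holds for fluid queues and for M/G/1-type chains with finitely many blocks. The proof uses the bound $\norm{G}_\infty\leq1$ to control the spectral projectors of $G$ in the pseudo-hyperbolic metric. This makes it possible to process the roots separately and to combine the results at a precision fixed in advance.

The result is a complexity bound. We have not optimized the exponents or implemented the algorithm, and we do not expect it to compete with Cyclic Reduction on ordinary data. Two questions remain open. One is whether componentwise relative accuracy can be obtained at a cost independent of the data when root extractions are allowed. The other is whether Corollary~\ref{cor:models} extends to arbitrary transitions at level $0$, where the answer may depend on ratios of very small entries of $G$.

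\end{document}
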